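\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{A construction of cubic graphs\\ which are determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the conjecture that almost all graphs are determined by their spectrum holds on a logarithmic scale within the class of cubic graphs. Namely, there are $n^{n/2}e^{O(n)}$ cubic graphs on $n$ vertices, and for every large even $n$ we construct $n^{n/2}(\log n)^{-O(n)}$ of them which have no cospectral mate for any of the matrices $A+tD$. This includes the adjacency matrix, the Laplacian and the signless Laplacian. These graphs also have no regular cospectral mate for the normalized Laplacian.

Each graph has a single triangle, and we recover it one distance layer at a time from the numbers of closed walks of odd length.
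\end{abstract}

\noindent{\bf Keywords:}~~cospectral; determined by the spectrum; cubic graph; closed walks

\bigskip

\section{Introduction}

A basic question in spectral graph theory is how often the eigenvalues of a graph identify it. Two non-isomorphic graphs with the same eigenvalues for a given matrix are called cospectral mates, and a graph with no mate is determined by its spectrum. The answer can depend on the matrix, but for regular graphs the usual choices are closely tied together. Let $D$ be the diagonal matrix of degrees.
\begin{itemize}
\item The adjacency matrix $A$. A graph on $n$ vertices is regular exactly when its largest eigenvalue equals its average degree $\frac1n\tr A^2$. So every mate of a regular graph is regular of the same degree.
\item The Laplacian $L=D-A$, the signless Laplacian $Q=D+A$, and more generally $A+tD$ with $t\ne0$ real. The traces of $A+tD$ and of its square give the sum of the degrees and the sum of their squares. Again every mate of a regular graph is regular of the same degree, and so it is also a mate for $A$.
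\item The normalized Laplacian $\mathcal L=I-D^{-1/2}AD^{-1/2}$. Butler and Grout \cite{BG} give regular graphs with mates that are not regular. However, a $d$-regular graph has $\tr(I-\mathcal L)^2=n/d$, so a {\em regular}\/ mate of a regular graph is also a mate for $A$.
\end{itemize}
Changing the matrix therefore never helps to tell two regular graphs apart. From now on ``cospectral'' refers to $A$ unless another matrix is named.

There are many ways to produce mates, including switching \cite{GM} and swapping bipartite subgraphs \cite{BG}. Nevertheless van Dam and Haemers \cite{vDH,Haemers} have suggested that almost all graphs are determined by their spectrum. Koval and Kwan \cite{KK} showed that at least $e^{cn}$ graphs on $n$ vertices are, and Xiang \cite{Xiang} recently showed that almost all graphs are determined by their spectrum together with the spectrum of their complement.

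Much less is known for regular graphs. The exponential families in \cite{KK} are not regular, and the spectrum of the complement of a regular graph carries no new information. Disjoint unions of cycles give $e^{c\sqrt n}$ regular graphs that are determined by their spectrum \cite{vDH}, and we know of no earlier exponential bound for regular graphs of any degree.

We will consider cubic graphs. By a result of Bollob\'as \cite{Bollobas}, the number of these on $n$ vertices, up to isomorphism and for $n$ even, is asymptotic to
\[
\frac{e^{-2}\,(3n)!}{(3n/2)!\,2^{3n/2}\,6^n\,n!}=n^{n/2}e^{O(n)}.
\]
Our main result, Theorem~\ref{thm:main}, says that at least $n^{n/2}(\log n)^{-O(n)}$ of them are determined by their spectrum. In particular the logarithms of the two counts are asymptotically equal.

Two ideas come from Koval and Kwan \cite{KK}. They explore a graph outward from a marked place using spectral moments, and they use the matrix-tree theorem and the product of the signless Laplacian eigenvalues to control cycles. In their graphs each moment settles one binary choice. Here a single moment will settle a whole layer of about $n/\log^6n$ vertices.

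In Section~\ref{sec:read} we will show how a triangle can serve as the marked place in a cubic graph, so that the spectrum gives one number for each distance layer. In Section~\ref{sec:weights} we will build a small random subgraph which makes this number sensitive to every change in a wide layer. In Section~\ref{sec:families} we will combine these to produce the large families. Section~\ref{sec:comments} contains some remarks on what is left open. Logarithms are to base $2$.

\section{Reading a cubic graph from its triangle}\label{sec:read}

Let $X$ be a connected cubic graph with exactly one triangle $T$. Let $g(X)$ be the length of the shortest odd cycle other than $T$, or $\infty$ if there is none. Let $\tau(X)$ be the number of spanning trees and put
\[
\kappa(X)=\frac{\det Q}{\tau(X)}.
\]
Since $Q=3I+A$ and $L=3I-A$, the matrix-tree theorem shows that $\kappa(X)$ is determined by the spectrum.

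Let $V_j$ be the set of vertices at distance $j$ from $T$, and let the ball $B_j=B_j(X)$ be the subgraph induced on $V_0\cup\cdots\cup V_j$. The {\em weight}\/ $u(x)$ of a vertex is the number of shortest paths from $T$ to $x$, so that $u=1$ on $T$. A vertex $x\in V_j$ has $f(x)=3-\deg_{B_j}(x)$ {\em free edges}.

Suppose that deleting the edges of $T$ breaks $B_{j-1}$ into three components, which we call {\em branches}. A {\em layer}\/ on $B_{j-1}$ is a multiset $\mathcal F$ of subsets of $V_{j-1}$, each having one, two or three elements and lying in one branch, such that each $x\in V_{j-1}$ is in exactly $f(x)$ members of $\mathcal F$. To add the layer we create one new vertex for each $F\in\mathcal F$ and join it to the vertices of $F$. This new vertex has weight $\sum_{x\in F}u(x)$ and has $3-|F|$ free edges. The {\em score}\/ of the layer is
\[
\mu(\mathcal F)=\sum_{F\in\mathcal F}\ \sum_{\{x,x'\}\subseteq F}u(x)u(x'),
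\]
where the inner sum is over two-element subsets. The score is the sum of the scores in the three branches.

\begin{theorem}\label{thm:read}
Let $X$ be a connected cubic graph with exactly one triangle, and let $Z$ have the same spectrum as $X$. Then $Z$ is a connected cubic graph with exactly one triangle, and the following hold.
\begin{itemize}
\item[(a)] If $\kappa(X)\le\frac43+\eta$ with $\eta>0$, then $g(Z)\ge 1/(144\eta)$.
\item[(b)] Let $j\ge1$ and $2j+3<\min\{g(X),g(Z)\}$, and suppose that $B_{j-1}(X)$ and $B_{j-1}(Z)$ are isomorphic. Then $B_j(X)$ and $B_j(Z)$ are obtained from this common ball by adding layers, and the two layers have the same score.
\end{itemize}
\end{theorem}

So whenever a layer of $X$ is identified by its score, any mate must contain that layer too. The next example gives the simplest layers of this kind. By an {\em end}\/ we mean an outermost vertex with one free edge.

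\begin{example}\label{ex:blocks}
Suppose that all that remains free in a branch is an end of weight $u$. There is no choice for the next two layers. They give one vertex, and then two vertices $x,x'$ of weight $u$ with two free edges each. The third layer has score $0$, $u^2$ or $2u^2$, according to the number of times it contains $\{x,x'\}$. We will use two ways to continue.
\begin{itemize}
\item A {\em plain block}. Take $\{x,x'\}$ twice, and then join the two new vertices to a common neighbor. This gives an end of weight $4u$. The six vertices of the block induce $K_{3,3}$ with one edge deleted. At each of the four steps the layer is the unique one of maximum score, and any other layer has a score which is smaller by at least $u^2$.
\item A {\em damped block}. Take $\{x\},\{x,x'\},\{x'\}$, which is the unique layer of score $u^2$, and call the new vertices $y_1,y_2,y_3$. Then take $\{y_1,y_2,y_3\},\{y_1,y_3\}$, which is the unique layer of maximum score $6u^2$. This block has eight vertices and leaves a single end, of weight $2u$.
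\end{itemize}
\end{example}

To prove part (a) we will need a lower bound on $\kappa$. For a real function $\xi$ on the vertices write
\[
E(\xi)=\xi^TQ\xi=\sum_{xy}\big(\xi(x)+\xi(y)\big)^2,
\]
where the sum is over the edges. Each term is at least $(|\xi(x)|-|\xi(y)|)^2$. If $x$ lies on an odd cycle $C$, then $2\xi(x)$ is an alternating sum of the numbers $\xi(y)+\xi(y')$ over the edges of $C$, and so
\begin{equation}\label{eq:odd}
\sum_{yy'\in C}\big(\xi(y)+\xi(y')\big)^2\ge\frac{4\,\xi(x)^2}{|C|}.
\end{equation}

Subscripts on $L$ and $Q$ will denote deleted rows and columns. We recall (see \cite{LP}) that $\det L_v=\tau$, that the effective resistance between $v$ and $v'$ is $R=\det L_{v,v'}/\tau$, and that for every $\xi$,
\begin{equation}\label{eq:res}
\big(\xi(v)-\xi(v')\big)^2\le R\sum_{xy}\big(\xi(x)-\xi(y)\big)^2.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $Z$ be a connected cubic graph with exactly one triangle $T$. Let $v\in T$, let $v'\ne v$ be any vertex, let $R$ be the effective resistance between them, and put
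\[
\alpha=\min\{E(\xi):\xi(v)=1\},\qquad \beta=\min\{E(\xi):\xi(v)=0,\ \xi(v')=1\}.
\]
Then $\kappa(Z)\ge\alpha\ge\frac43$ and $\kappa(Z)\ge\frac43\beta R$.
\end{lemma}

\begin{proof}
A proper principal submatrix $A'$ of $A$ has spectral radius less than $3$, so
\[
\ln\frac{\det(3I+A')}{\det(3I-A')}=2\sum_{i\text{ odd}}\frac{\tr (A')^i}{i\,3^i}\ge0.
\]
(This is the standard diamagnetic inequality.) The matrix $Q$ is positive definite, and Schur complements give $\det Q=\alpha\det Q_v=\alpha\beta\det Q_{v,v'}$. Hence $\det Q\ge\alpha\det L_v=\alpha\tau$, and $\det Q\ge\alpha\beta\det L_{v,v'}=\alpha\beta R\tau$.

Finally, if $\xi$ takes the values $1$, $-\frac13+\delta$, $-\frac13+\delta'$ on $T$, then the edges of $T$ contribute
\begin{equation}\label{eq:tri}
\tfrac43+\delta^2+\delta'^2+(\delta+\delta')^2
\end{equation}
to $E(\xi)$. So $\alpha\ge\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:read}]
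We saw in the introduction that $Z$ is cubic. It is connected because $3$ is a simple eigenvalue, and it has one triangle $T$ because $\tr A^3=6$.

For (a), suppose that $Z$ has an odd cycle $C\ne T$ with $\eta|C|<1/144$. For a vertex $v\in T$, to be chosen below, let $\xi$ attain the minimum $\alpha$. By Lemma~\ref{lem:kappa} we have $\alpha\le\frac43+\eta$. So by \eqref{eq:tri}, the edges outside $T$ contribute at most $\eta$ to $E(\xi)$, and the other two values of $\xi$ on $T$ are within $\sqrt\eta<\frac1{12}$ of $-\frac13$. There are two cases.
\begin{itemize}
\item If $C$ contains an edge of $T$: Then $C$ contains a path which joins two distinct vertices of $T$ and uses no edge of $T$. Take $v$ to be one of these two vertices. Along the path $|\xi|$ drops by more than $\frac12$. But by the Cauchy--Schwarz inequality it changes by at most $\sqrt{\eta|C|}<\frac1{12}$.
\item If $C$ contains no edge of $T$: Since $Z$ is cubic, $C$ contains no vertex of $T$. Take any $v\in T$ and $v'\in C$. By \eqref{eq:odd} we have $\beta\ge4/|C|$, so Lemma~\ref{lem:kappa} gives $R\le|C|$. Also by \eqref{eq:odd} we have $|\xi(v')|<\frac1{24}$. The function $\min\{|\xi|,\frac14\}$ equals $\frac14$ on all of $T$, so the sum of its squared differences over the edges is at most $\eta$. Now \eqref{eq:res} gives $\frac14-\frac1{24}\le\sqrt{\eta R}<\frac1{12}$.
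\end{itemize}
Both cases are impossible, which proves (a).

We now turn to (b), and work in either of the two graphs. The edges of a closed walk of odd length contain an odd cycle. So every closed walk of odd length at most $2j+3$ uses all three edges of $T$. Let $1\le i\le j$. An edge inside $V_i$, or a vertex of $V_i$ with two nearest vertices in $T$, would give a closed walk of odd length at most $2i+3$ using at most two edges of $T$. Neither can occur, and so each $B_i$ is obtained from $B_{i-1}$ by adding a layer.

A closed walk of length $2j+3$ spends at least three steps on $T$, and so it stays in $B_j$. If it reaches a vertex $y\in V_j$, then it consists of a shortest path from $T$ to $y$, a shortest path back to the same vertex of $T$, and one trip around $T$. There are $u(y)^2$ choices for the paths, two directions for the trip, and $2j+3$ starting points. If $\mathcal F$ is the last layer, then
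\begin{align*}
\tr A^{2j+3}-\tr A(B_{j-1})^{2j+3}&=(4j+6)\sum_{y\in V_j}u(y)^2\\
&=(4j+6)\bigg(\sum_{x\in V_{j-1}}f(x)u(x)^2+2\mu(\mathcal F)\bigg).
\end{align*}
So the spectrum and $B_{j-1}$ determine $\mu(\mathcal F)$.
\end{proof}

\section{Separating wide layers with random weights}\label{sec:weights}

A layer on $w$ vertices can be chosen in about $w^{w}$ ways, so its score can only identify it if the weights have about $w\log w$ binary digits. Producing each weight separately would take more than $w^2$ vertices. We will instead produce the weights along a binary tree, so that most of the digits are shared.

The basic step is a {\em round}. It is applied to an ordered pair of vertices $(x,x')$ with two free edges each and with weights $a$ and $b$. It consists of the three layers shown in Table~\ref{table}, and it leaves two ends.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
\text{layer}&\text{new vertex}&\text{joined to}&\text{weight}&\text{free edges}\\ \hline
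1&y_1&x&a&2\\
 &y_2&x,x'&a+b&1\\
 &y_3&x'&b&2\\ \hline
2&z_1&y_1,y_3&a+b&1\\
 &z_2&y_1,y_2&2a+b&1\\
 &z_3&y_3&b&2\\ \hline
3&\text{lighter end}&z_1,z_3&a+2b&1\\
 &\text{heavier end}&z_2,z_3&2a+2b&1
\end{array}
\]
\caption{The three layers of a round}
\label{table}
\end{table}

An {\em $\ell$-splitter}\/ starts at an end. We add the first two layers of a block and apply a round to the two resulting vertices. We then repeat the following $\ell$ times: give each of the two ends its own new neighbor, order these two neighbors by tossing a fair coin, and apply a round to them. A splitter has $4\ell+5$ layers and $10\ell+11$ vertices, and at most five of its edges are free at any time. For example, starting from weight $1$ the first round leaves the weights $(3,4)$, and the second leaves $(11,14)$ or $(10,14)$.

Now let $n$ be large, let $H\le\log n$, and put $\ell_h=2^h\lceil\log^3n\rceil$. Take a complete binary tree whose root has height $H$ and whose leaves have height $0$. Associate the root with a given end. At each node of height $h\ge1$ attach an $\ell_h$-splitter to the associated end, and associate the lighter and heavier ends of this splitter with the two children. All coin tosses are independent. Let $U_\nu$ be the weight of the end associated with the node $\nu$.

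\begin{theorem}\label{thm:hash}
Let $n$ be sufficiently large. Let $M$ be a fixed real symmetric matrix of rank $\rho\ge1$, indexed by the nodes of one height, and let $U$ be the vector of the weights $U_\nu$ of these nodes. Then
\[
\Pr\big(U^TMU=0\big)\le n^{-150\rho}.
\]
\end{theorem}

The proof uses the principle behind the Schwartz--Zippel lemma \cite{Schwartz} at each height. We first collect what we need about a single splitter.

\begin{lemma}\label{lem:split}
The following hold for an $\ell$-splitter.
\begin{itemize}
\item[(a)] The $2^\ell$ outcomes of the coin tosses give $2^\ell$ different ratios between the weights of the two final ends.
\item[(b)] At each step, consider all layers on the outermost vertices of the splitter. The prescribed layer is the only one with its score, up to an automorphism of the part already built which fixes every vertex outside the splitter.
\end{itemize}
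\end{lemma}

\begin{proof}
After a round, the ratio of the lighter weight to the heavier weight is $(t+2)/(2t+2)$, where $t=a/b$. This ratio is less than $1$ and it determines $t$. In each round after the first, $t$ is the previous ratio or its reciprocal, according to the coin. So $t$ determines both the coin and the previous ratio, and (a) follows by induction.

For (b), there is no choice in the first two layers, and a layer between rounds is the only one of score $0$. It remains to check the layers in Table~\ref{table}, where $a$ and $b$ are positive integers.
\begin{itemize}
\item Layer 1: The score is $ab$ times the number of copies of $\{x,x'\}$, and this number determines the layer.
\item Layer 2: The prescribed score is $a^2+2ab$. Consider the set containing $y_2$. If it is $\{y_2\}$, the score is at most $2ab$. If it is $\{y_1,y_2,y_3\}$, the score is more than $(a+b)^2$. If it is $\{y_1,y_2\}$, the only other possible score is $a^2+ab$. If it is $\{y_2,y_3\}$, the score is $b^2+ab$ or $b^2+2ab$. The equation $b^2=a^2+ab$ has no solution in positive integers, so a tie requires $a=b$ and the mirror image of the prescribed layer. We have $a=b$ only in the first round, and there exchanging $x$ with $x'$ and $y_1$ with $y_3$ is an automorphism.
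\item Layer 3: The prescribed score is $3ab+2b^2$. Any other layer which keeps $z_1$ and $z_2$ apart has a smaller score, and the layer containing $\{z_1,z_2,z_3\}$ has a larger one. The layer containing $\{z_1,z_2\}$ has score $2a^2+3ab+b^2$, and a tie would require $b^2=2a^2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
Let $h_0$ be the height of the nodes indexing $M$. Choose a maximal family of disjoint pairs $\{i,j\}$ with $M_{ij}\ne0$, where $i=j$ is allowed. If there are $t$ pairs, then at most $2t$ rows and $2t$ columns cover all nonzero entries of $M$. So $t\ge\rho/4$.

For nodes $\nu,\nu'$ of a common height $h\ge h_0$ put
\[
S(\nu,\nu')=\sum_{i\text{ below }\nu}\ \sum_{j\text{ below }\nu'}M_{ij}\,\frac{U_i}{U_\nu}\,\frac{U_j}{U_{\nu'}},
\]
where a node counts as being below itself. This depends only on the splitters of height at most $h$. Say that a pair $\{i,j\}$ is {\em alive}\/ at height $h$ if $S(\nu,\nu')\ne0$ for the ancestors $\nu,\nu'$ of $i,j$ at that height. All $t$ pairs are alive at height $h_0$. If $U^TMU=0$, then none is alive at height $H$. In that case there is a height $h>h_0$ at which at least $t/H$ of the pairs {\em die}, meaning that they are alive at height $h-1$ but not at height $h$.

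Fix $h$ and a set of at least $t/H$ pairs, and condition on all splitters of height less than $h$. Suppose that $\{i,j\}$ is alive at height $h-1$. Then
\[
S(\nu,\nu')=\theta_\nu^TN\theta_{\nu'},
\]
where $\theta_\nu$ lists the weights of the two children of $\nu$ divided by $U_\nu$, and $N$ is a fixed nonzero $2\times2$ matrix which is symmetric if $\nu=\nu'$. If $\nu=\nu'$, this vanishes for at most two directions of $\theta_\nu$. If $\nu\ne\nu'$, then $\theta_\nu^TN$ vanishes for at most one direction of $\theta_\nu$, and otherwise the product vanishes for at most one direction of $\theta_{\nu'}$. By Lemma~\ref{lem:split}(a), the pair dies with probability at most $2^{1-\ell_h}$.

A node of height $h$ lies above at most $2^h$ of the pairs. So from our set we can greedily pick at least $t/(2^{h+1}H)$ pairs, no two of which share an ancestor at height $h$. Their deaths are conditionally independent. Summing over $h$ and over the set of pairs gives
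\[
\Pr\big(U^TMU=0\big)\le H\,2^t\max_{h\ge1} 2^{-(\ell_h-1)t/(2^{h+1}H)}\le H\,2^t\,2^{-t(\log^2n)/4}.
\]
For large $n$ this is at most $n^{-600t}\le n^{-150\rho}$.
\end{proof}

\section{Large families of cubic graphs with no cospectral mate}\label{sec:families}

We can now state the main result.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every sufficiently large even $n$ there are at least
\[
n^{n/2}(\log n)^{-Cn}
\]
non-isomorphic connected cubic graphs on $n$ vertices, each of which is determined by its spectrum with respect to $A+tD$ for every real $t$. None of these graphs has a regular cospectral mate with respect to the normalized Laplacian.
\end{theorem}

By the observations in the introduction, it suffices to treat the adjacency matrix.

We first describe the graphs. Choose $w=2^H$ with $4\mid H$ and
\[
\frac{n}{16\log^6n}<w\le\frac{n}{\log^6n}.
\]
Let $q$ be the largest even integer with $2qw\le n-n/\log n$, and put
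\[
J=\sum_{h=1}^H(4\ell_h+5)+2q.
\]
Then $4\mid J$, $J=O(n/\log^3n)$ and $4^J>2n$. Two more integers $m$ and $k$ will be chosen shortly.

Start with a triangle $T$, whose three vertices are ends of weight $1$. The second and third branches each consist of $m+J/4+1+k$ consecutive plain blocks. The first branch is built in five stages.
\begin{enumerate}
\item Add $m$ damped blocks.
\item Add the tree of splitters from Section~\ref{sec:weights}. This leaves $w$ ends.
\item For $i=1,\ldots,q$, add the following two layers. First give each of the $w$ ends its own new neighbor. Then choose a graph $\Gamma_i$ on these $w$ neighbors which is the disjoint union of two cycles, of the odd lengths $w/2-1$ and $w/2+1$, and use its edges as the next layer. This again leaves $w$ ends.
\item Since $w\equiv1\pmod3$, we can group all but one of the ends into triples. Give each triple a common neighbor, and in the same layer start a plain block at the remaining end. Complete this block.
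\item Add $k$ plain blocks.
\end{enumerate}
Stages 2 and 3 together have $J$ layers, so the three branches finish at the same distance from $T$. Join their three ends to a new vertex $o$, and call the result $X$. This is a connected cubic graph whose only triangle is $T$. To make the choices definite we number the ends in each step by a fixed rule, and we use a fixed grouping in Stage 4.

The order of $X$ is even and does not depend on the coins or on the $\Gamma_i$. Increasing $m$ by one adds $20$ vertices, and increasing $k$ by one adds $18$. So we can choose $m$ and $k$, with $2J\le m\le2J+8$, so that $X$ has exactly $n$ vertices. Stage 2 uses $O(w\log^4n)=O(n/\log^2n)$ vertices, and therefore
\[
k=(1+o(1))\frac{n}{18\log n}.
\]
Let $j_0=4m+J+4$ be the distance from $T$ at which Stage 4 finishes. Note that $j_0=o(k)$.

We need two facts about $X$. The first lets us apply Theorem~\ref{thm:read}, and the second says that the layers of $X$ are identified by their scores.

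\begin{lemma}\label{lem:small}
For large $n$ we have $\kappa(X)\le\frac43+\frac5k$.
\end{lemma}

\begin{proof}
Let $X_0$ be $X$ with the edges of $T$ deleted, and let $L_0$ be its Laplacian. Let $L_T$ and $Q_T$ be the Laplacian and signless Laplacian of $T$. The graph $X_0$ is connected and bipartite, with $T$ on one side. So changing signs on the other side turns $Q$ into $L_0+Q_T$, while $L=L_0+L_T$. Let $\Lambda$ be the $3\times3$ Schur complement of $L_0$ onto $T$, which is positive semidefinite. For $v\in T$ we then have
\[
\kappa(X)=\frac{\det(Q_T+\Lambda)}{\det(L_T+\Lambda)_v}.
\]
The denominator is at least $\det(L_T)_v=3$. Since $Q_T$ has eigenvalues $4,1,1$, the numerator is at most $4e^{\tr\Lambda}$.

The entry $\Lambda_{vv}$ is the minimum of $\xi^TL_0\xi$ over the functions which are $1$ at $v$ and $0$ on the rest of $T$. Each of the edges entering the last $k$ blocks in the branch of $v$ separates $v$ from the rest of $T$ in $X_0$. Letting $\xi$ drop by $1/k$ across each of them shows that $\Lambda_{vv}\le1/k$. So $\kappa(X)\le\frac43e^{3/k}\le\frac43+\frac5k$.
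\end{proof}

\begin{lemma}\label{lem:good}
Fix $\Gamma_1,\ldots,\Gamma_q$. With probability $1-O(1/n)$ over the coin tosses, the following holds for every layer of Stages 2 and 3 and for the first layer of Stage 4. Any layer on the first branch with the same score as the prescribed one is the image of the prescribed one under an automorphism of the current ball which fixes the other two branches.
\end{lemma}

\begin{proof}
Fix one of these $J+1$ steps. Let $\mathcal F$ be the prescribed layer on the first branch and let $\mathcal F'$ be any other. We will use the fact that a symmetric matrix with $r$ nonzero rows, and with at most $11$ nonzero entries in each row, has rank at least $r/11$. This holds because each nonzero row has a nonzero entry in some column of a column basis.
\begin{itemize}
\item For a step in Stage 2: Suppose that the splitters of height $h$ are being built, and condition on their coins. The weight of each outermost vertex in the splitter at $\nu$ is then a fixed positive multiple of $U_\nu$. So
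\[
2\mu(\mathcal F')-2\mu(\mathcal F)=U^TMU,
\]
where $M$ is a symmetric matrix indexed by the nodes of height $h$ which does not depend on the coins at greater heights. For $\nu\ne\nu'$, the entry $M_{\nu\nu'}$ is positive if some member of $\mathcal F'$ meets both splitters, and is $0$ otherwise. So if $M=0$, then $\mathcal F'$ keeps the splitters apart and has the prescribed score in each of them. By Lemma~\ref{lem:split}(b), it is then an image of $\mathcal F$ under an automorphism.

Suppose instead that $M$ has $r\ge1$ nonzero rows. Each splitter has at most five free edges, so each row has at most $11$ nonzero entries, and the rank is at least $r/11$. The matrix is determined by these $r$ splitters together with, for each of their free edges, the at most two other vertices in the same member of $\mathcal F'$. So there are at most $n^{11r}$ such matrices.

\item For a step in Stage 3 or 4: The edge--vertex incidence matrix of an odd cycle is invertible. So the vector of weights of the $w$ outermost vertices is $PU$, where $U$ is indexed by the leaves and $P$ is an invertible matrix which depends only on the $\Gamma_i$. For $x\ne x'$, let $\Delta_{xx'}$ be the number of members of $\mathcal F'$ containing both $x$ and $x'$, minus the same number for $\mathcal F$. Let $\Delta_{xx}=0$. Then
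\[
2\mu(\mathcal F')-2\mu(\mathcal F)=U^TMU,\qquad M=P^T\Delta P.
\]
If $\Delta=0$, then $\mathcal F'=\mathcal F$. This is clear when each vertex has one free edge. When $\mathcal F$ is the edge set of $\Gamma_i$, it holds because $\Gamma_i$ has no triangle and its edges use up all of the free edges.

Suppose instead that $\Delta$ has $r\ge1$ nonzero rows. Each has at most six nonzero entries, and $M$ has the same rank as $\Delta$, so again the rank is at least $r/11$. As before there are at most $n^{11r}$ such matrices.
\end{itemize}
In both cases Theorem~\ref{thm:hash} shows that the conclusion fails at this step with probability at most
\[
\sum_{r\ge1}n^{11r}\,n^{-150r/11}=O(n^{-2}).
\]
There are fewer than $n$ steps, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each sequence $\Gamma_1,\ldots,\Gamma_q$, fix coin tosses for which the conclusion of Lemma~\ref{lem:good} holds. Let $X$ be the resulting graph and let $Z$ have the same spectrum. By Lemma~\ref{lem:small} and Theorem~\ref{thm:read}(a), both $g(X)$ and $g(Z)$ are at least $k/720$, which exceeds $2j_0+3$.

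We first show by induction that $B_j(Z)\cong B_j(X)$ for $j\le j_0$. Identify the balls of radius $j-1$. By Theorem~\ref{thm:read}(b), the next layers of $Z$ and $X$ have the same score. We consider the possibilities for this layer of $X$, using Example~\ref{ex:blocks}.
\begin{itemize}
\item For the third layer of a damped block: The score falls short of the maximum by $u^2$, where $u$ is the weight entering the block. In the first block all three branches are alike. So exactly one branch of $Z$ falls short, by $u^2$, and by symmetry we may call it the first. In the later blocks a shortfall in the second or third branch would be at least $4u^2$. So the shortfall is in the first branch, and it determines the layer.
\item For any other layer of Stage 1, or one of the last three layers of Stage 4: The layer of $X$ is the unique one of maximum score.
\item For a layer covered by Lemma~\ref{lem:good}: In the second and third branches the layer of $X$ has maximum score, and any other choice loses at least $16^m$. In the first branch the outermost weights are at most $2^{m+J}$, since each layer of Stages 2 and 3 at most doubles the largest weight. So any layer on that branch has score at most $2n\cdot4^{m+J}<16^m$. It follows that $Z$ agrees with $X$ in the second and third branches and has the same score in the first. Now Lemma~\ref{lem:good} applies.
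\end{itemize}
So $Z$ contains the ball $B=B_{j_0}(X)$, which has three ends. The remainder $Z'=Z-B$ has $18k+1$ vertices.

\bigskip

Next we determine the shape of $Z'$ by counting $4$-cycles. In a cubic graph $\tr A^4$ is $15n$ plus eight times the number of $4$-cycles. The three ends are far apart in $B$, so no $4$-cycle uses an edge between $B$ and $Z'$. A plain block contains five $4$-cycles, and so $Z'$ contains $15k$ of them.

Call any copy of $K_{3,3}$ minus an edge in $Z'$ a block. Since $Z$ is connected, two edges leave each block. Neither is on a $4$-cycle, because the two vertices they leave from are at distance three in the block. Hence different blocks are disjoint, and a $4$-cycle which meets a block lies inside it.

Consider a vertex $x$ of $Z'$. Its three neighbors have six other edges. If these edges go to vertices which receive $c_1,c_2,\ldots$ of them, then $x$ lies on $\sum_i\binom{c_i}2$ cycles of length $4$. This number exceeds three only for the patterns $(3,3)$ and $(3,2,1)$, and in those cases $x$ is in a block.

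Suppose that there are $3k-s$ blocks. The set $S$ of the other vertices of $Z'$ has $6s+1$ elements and spans $5s$ cycles of length $4$. So $20s\le3(6s+1)$, which gives $s\le1$. Suppose that $s=1$. Since $g(Z)>7$, the seven vertices of $S$ induce a bipartite graph. This has at most nine edges, so at least three edges leave $S$. A vertex incident with $i$ of these edges is on at most $3-i$ cycles of length $4$, and we get $20\le21-3$, which is false.

Therefore $Z'$ consists of $3k$ blocks and one more vertex $o$. The blocks are strung together in chains (a chain with no blocks being a single edge), and since $Z$ is connected there are only two arrangements.
\begin{itemize}
\item One chain joins two ends of $B$, a second joins the third end to $o$, and a third joins $o$ to itself. If the last chain has $k'$ blocks, then it contains an odd cycle through $o$ of length $4k'+1\le12k+1$. Apply Lemma~\ref{lem:kappa} with any $v\in T$ and with $v'=o$. At least $m$ bridges separate $v$ from $o$, so $R\ge m$. Using \eqref{eq:odd} on the last chain and \eqref{eq:res} on the rest of the graph gives $\beta\ge4/(12k+1)+1/R$. Hence
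\[
\kappa(Z)\ge\frac43\bigg(1+\frac{4m}{12k+1}\bigg)>\frac43+\frac5k,
\]
which contradicts Lemma~\ref{lem:small}.

\item Three chains join the three ends to $o$. Let them have $k_1\le k_2\le k_3$ blocks, where $k_1+k_2+k_3=3k$. Every odd cycle other than $T$ uses one edge of $T$ and passes through $o$, and so
\[
g(Z)=2j_0+4(k_1+k_2)+3,\qquad g(X)=2j_0+8k+3.
\]
Suppose that $k_1<k$, so that $g(Z)<g(X)$.

If $k_2\ge k_1+2$, put $j=j_0+4k_1+3$. Then $2j+3<g(Z)$. The balls of radius $j-1$ agree, with $o$ in the place of the first vertex of a plain block. In the next layer of $Z$ the two outer neighbors of $o$ get no common neighbor, and so this layer has a smaller score than that of $X$. This contradicts Theorem~\ref{thm:read}(b).

If $k_2\le k_1+1$, put $j=(g(Z)-3)/2=j_0+2(k_1+k_2)$. The balls of radius $j$ agree. In $X$ every closed walk of length $g(Z)$ uses all three edges of $T$, and so stays in this ball. In $Z$ we have all of these walks, and also the walks around an odd cycle of length $g(Z)$, which does not lie in the ball. So the traces of $A^{g(Z)}$ differ, again a contradiction.
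\end{itemize}
The only remaining possibility is $k_1=k_2=k_3=k$, and then $Z\cong X$.

\bigskip

Finally we count the graphs. Each $\Gamma_i$ can be chosen in at least $w!/w^2$ ways. An isomorphism between two of our graphs preserves the triangle, the distance layers and the first branch. So the sequence $\Gamma_1,\ldots,\Gamma_q$ is determined by the isomorphism class of $X$ together with the numbering of the $w$ ends left by Stage 2. This gives at least $(w!/w^2)^q/w!$ isomorphism classes. Since $qw=\frac n2-O(n/\log n)$ and $\log w=\log n-O(\log\log n)$, the logarithm of this number is
\[
qw\log w-O(n)=\frac n2\log n-O(n\log\log n),
\]
as required.
\end{proof}

\section{Concluding remarks}\label{sec:comments}

Theorem~\ref{thm:main} also shows that cubic graphs on $n$ vertices have $n^{(1/2-o(1))n}$ different spectra, for each of $A$, $L$, $Q$ and $\mathcal L$. Taking complements gives equally many $(n-4)$-regular graphs which are determined by their spectrum for $A$, $L$ and $Q$.

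We have not shown that almost all cubic graphs are determined by their spectrum. Our graphs are a vanishing fraction of the total, and they are not typical, since they have long narrow parts and become bipartite when three edges are deleted. The method depends on this, because the weights need a long distance in which to grow.

For the normalized Laplacian we have ruled out only regular mates. The examples of Butler and Grout \cite{BG} show that an irregular graph can share its normalized Laplacian spectrum with a regular one, and it would be interesting to know whether this can happen for the graphs constructed here.

It would also be interesting to treat degrees $d\ge4$, where the corresponding count would be $n^{(d/2-1-o(1))n}$. The argument of Theorem~\ref{thm:hash} does not involve the degree. What is mainly needed is a replacement for the blocks and the splitter whose layers are identified by their scores, together with a way to close up the branches.

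\begin{thebibliography}{99}

\bibitem{Bollobas} B. Bollob\'as, The asymptotic number of unlabelled regular graphs, {\em J. London Math. Soc.} (2) {\bf 26} (1982), 201--206.

\bibitem{BG} S. Butler and J. Grout, A construction of cospectral graphs for the normalized Laplacian, {\em Electron. J. Combin.} {\bf 18} (2011), Paper 231.

\bibitem{vDH} E. R. van Dam and W. H. Haemers, Which graphs are determined by their spectrum?, {\em Linear Algebra Appl.} {\bf 373} (2003), 241--272.

\bibitem{GM} C. D. Godsil and B. D. McKay, Constructing cospectral graphs, {\em Aequationes Math.} {\bf 25} (1982), 257--268.

\bibitem{Haemers} W. H. Haemers, Are almost all graphs determined by their spectrum?, {\em Not. S. Afr. Math. Soc.} {\bf 47} (2016), 42--45.

\bibitem{KK} I. Koval and M. Kwan, Exponentially many graphs are determined by their spectrum, {\em Q. J. Math.} {\bf 75} (2024); arXiv:2309.09788.

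\bibitem{LP} R. Lyons and Y. Peres, {\em Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{Schwartz} J. T. Schwartz, Fast probabilistic algorithms for verification of polynomial identities, {\em J. ACM} {\bf 27} (1980), 701--717.

\bibitem{Xiang} Z. Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047 (2026).

\end{thebibliography}

\end{document}
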